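\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\providecommand{\scalar}[1]{\left\langle#1\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathrm{Sym}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Wishart Exponential Family and lattices]{Characterization of the Wishart Exponential Family by invariance under a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a natural exponential family on a simple Euclidean Jordan algebra which is invariant under the dilations and a lattice, such as $SL(N,\mathbb{Z})$, and which has a convolution power of irrational order. We prove that in dimension at least four it is a Wishart family, and we extend this to Riesz families on homogeneous cones. In dimension three the statement fails for every lattice. Moreover, every non-homogeneous divisible cone in $\R^3$ carries invariant exponential dispersion models.
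\end{abstract}

\maketitle

\section{Introduction}

Letac \cite{Le89} proved that the Wishart families are, up to sign, the only natural exponential families (NEFs) on $\Sym(N,\R)$ which are invariant under all maps $x\mapsto gxg^\top$. We ask how much of this invariance is needed. Can $GL(N,\R)$ be replaced by $SL(N,\mathbb{Z})$ and the dilations? Without a further assumption it cannot, because a Wishart density may be multiplied by any bounded positive automorphic function. But a Wishart family has a second basic property: it has convolution powers of all large real orders, and so gives an exponential dispersion model. We show that even a weak form of this property restores the characterization.

Let $V$ be a simple Euclidean Jordan algebra with $\dim V\geq4$, and let $\Gamma$ be any lattice in the semisimple part of the automorphism group of its cone. Theorem \ref{main} gives a dichotomy for every NEF invariant under $\Gamma$ and the dilations. Either it is a Wishart family up to sign, or the orders of all its convolution powers are rational with a common denominator. Theorem \ref{hom} extends the characterization to Riesz families on homogeneous cones.

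The restriction on the dimension is sharp. On $\Sym(2,\R)$ every lattice admits an infinite dimensional set of invariant dispersion models (Theorem \ref{lorentz}). Invariant dispersion models also exist on every non-homogeneous cone in $\R^3$ divided by a discrete group (Theorem \ref{divisible}). Thus convolution semigroups of Riesz type, with a cocompact invariance group, are not confined to homogeneous cones.

Two lines of research meet here. The first concerns NEFs invariant under a group, whose general form was found by Casalis \cite{Cas91}. Letac's theorem was extended to triangular and related groups of symmetric cones by Hassairi and Lajmi \cite{HaLa01,HaLa04}, and to the triangular group of a homogeneous cone by Ishi and Ko\l{}odziejek \cite{IK19}. In these characterizations the group is transitive on the cone, so that the Laplace transform is determined by a character. For a lattice, invariance alone leaves an arbitrary function on a locally symmetric space. The second line concerns real convolution powers \cite{Jo87,CaLe94}. Its model is Gindikin's theorem \cite{Gi75,Is00}; see \cite{We26} for recent results on hyperbolicity cones. We know of no earlier characterization of the Wishart family by a lattice.

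In the present paper we work with the Laplace transform on its complex tube. An irrational convolution power forbids zeros, and arbitrarily small powers of the transform are then automorphic holomorphic functions of arbitrarily slow growth. A spectral gap shows that such functions are constant when $\dim V\geq4$. The growth of holomorphic extensions of automorphic forms was first used by Bernstein and Reznikov \cite{BR99}, who found it to be logarithmic for $SL(2,\R)$. For general groups it was studied in \cite{KS04,KO08}. These works are the background of our method, although we use none of their estimates.

Section \ref{Sec2} contains the facts on NEFs and their convolution powers. The characterization theorems are proved in Sections \ref{Sec32} and \ref{Sec33}, after the preparations of Section \ref{Sec31}. The three dimensional examples are constructed in Section \ref{Sec34}, and comments follow.

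\section{Natural Exponential Families}\label{Sec2}

We keep the notation of \cite{IK19}. For a positive Radon measure $\mu$ on a finite dimensional real linear space $\E$, put $L_\mu(\theta)=\int e^{\scalar{\theta,x}}\mu(dx)$, and let $\Theta(\mu)\subset\E^\ast$ be the interior of $\{L_\mu<\infty\}$. We write $\mu\in\mathcal{M}(\E)$ if $\Theta(\mu)\neq\emptyset$ and no affine hyperplane carries $\mu$. The NEF $F(\mu)$ then consists of the laws $e^{\scalar{\theta,x}}\mu(dx)/L_\mu(\theta)$, $\theta\in\Theta(\mu)$.

A NEF is \emph{invariant} under $G\subset GL(\E)$ if every $g\in G$ maps it onto itself. A measure $\mu_0$ is \emph{invariant} under $G$ if its image by every $g\in G$ is a constant multiple of $\mu_0$. The \emph{dilations} are the maps $s\,\mathrm{Id}$, $s>0$.

\begin{theorem}[{\cite{Cas91}, \cite[Theorem 2.1]{IK19}}]\label{casalis}
If a group $G\subset GL(\E)$ contains the dilations, then every $G$-invariant NEF is generated by a $G$-invariant measure $\mu_0$.
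\end{theorem}

In this situation $L_{\mu_0}(s\theta)=s^{-D}L_{\mu_0}(\theta)$ for some $D\in\R$. Letting $s\to\infty$, we see that $\scalar{\theta,x}\leq0$ for $\theta\in\Theta(\mu_0)$ and $x\in\operatorname{supp}\mu_0$. Suppose that $\mu_0$ is carried by the closure of a regular open convex cone $\Omega$, with open dual cone $\Omega^\ast$. Since $\Theta(\mu_0)$ contains arbitrarily small vectors, $-\Omega^\ast\subset\Theta(\mu_0)$. The function $\Psi(z)=L_{\mu_0}(-z)$ is then holomorphic on $\Omega^\ast+i\E^\ast$, and
\begin{align}\label{ridge}
|\Psi(z)|\leq\Psi(x)\qquad\mbox{whenever } x\in\Omega^\ast \mbox{ and } \re z-x\in\overline{\Omega^\ast}.
\end{align}

The \emph{J\o rgensen set} $\Lambda(F)$ of $F=F(\mu)$ is the set of $\lambda>0$ for which $L_\mu^\lambda$ agrees on $\Theta(\mu)$ with the Laplace transform of a positive measure. We call $F$ \emph{zero-free} if $L_\mu$ has no zeros on $\Theta(\mu)+i\E^\ast$. Equivalently, the characteristic functions of the members of $F$ vanish nowhere.

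\begin{lemma}\label{zeros}
If $F$ is not zero-free, then $\Lambda(F)\subset\frac1m\mathbb{N}$ for some integer $m\geq1$.
\end{lemma}
\begin{proof}
Let $L_\mu$ vanish to order $m$ at $z_0$, and let $L_{\mu'}=L_\mu^\lambda$ on $\Theta(\mu)$. The identity $L_\mu\,dL_{\mu'}=\lambda L_{\mu'}\,dL_\mu$ extends to the tube. On a generic complex line through $z_0$ it shows that $L_{\mu'}$ vanishes to order $\lambda m$.
\end{proof}

For the examples we need a partial converse. It is a uniform version of the classical saddle point argument \cite{Da54}.

\begin{lemma}\label{powers}
Let $\Omega\subset\E$ be a regular open convex cone. Let $\Psi$ be holomorphic and without zeros on $\Omega^\ast+i\E^\ast$, positive on $\Omega^\ast$ and homogeneous of degree $-D$. Assume that there are $\alpha,M>0$ and Euclidean norms $|\cdot|_x$ on $\E^\ast$, $x\in\Omega^\ast$, such that
\begin{itemize}
\item[{\rm (P1)}] for complex $w$ with $|w|_x\leq\alpha$, the point $x+w$ lies in the tube and $|\log\Psi(x+w)-\log\Psi(x)|\leq M$;
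\item[{\rm (P2)}] $|\Psi(x+i\xi)|\leq\Psi(x)(1+|\xi|_x^2)^{-\alpha}$ for all $\xi\in\E^\ast$.
\end{itemize}
Then there is $\lambda_0$, depending only on $\alpha$, $M$ and $\dim\E$, such that for every $\lambda\geq\lambda_0$ we have $\Psi(x)^\lambda=\int_\Omega e^{-\scalar{x,y}}q(y)\,dy$ with a positive continuous $q$.
\end{lemma}
\begin{proof}
Put $n=\dim\E$ and $k=\log\Psi$, and let $\lambda\geq\lambda_1:=n/\alpha$. By (P1) and the regularity of $\Omega^\ast$, the norms $|\cdot|_x$ are bounded below locally uniformly in $x$. By (P2) and Cauchy's theorem, the real continuous function
$$q(y)=(2\pi)^{-n}\int_{\E^\ast}\Psi(x+i\xi)^\lambda e^{\scalar{x+i\xi,y}}\,d\xi$$
does not depend on $x\in\Omega^\ast$. Replacing $x$ by $sx$ gives $|q(y)|\leq C_xs^{n-\lambda D}e^{s\scalar{x,y}}$, so $q$ vanishes outside $\Omega$. Fourier inversion yields the formula for $\Psi^\lambda$, and it remains to prove that $q>0$ on $\Omega$.

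By (P2) we have $k''(x)(v,v)\geq2\alpha|v|_x^2$. If $x_s=x_0+sv$ enters $\Omega^\ast$ from a boundary point $x_0$, then $s|v|_{x_s}>\alpha$ by (P1). Hence $\frac{d^2}{ds^2}k(x_s)\geq2\alpha^3s^{-2}$, and the convex function $k$ tends to $+\infty$ at the boundary. By convexity and homogeneity, $k(x)\geq-D\log|x|-C$. Therefore, for $y\in\Omega$, the function $\lambda k(x)+\scalar{x,y}$ attains its minimum at some $x\in\Omega^\ast$.

We use this $x$ and coordinates orthonormal for $|\cdot|_x$. Then $q(y)$ is a positive multiple of
$$\int\exp\Big(\lambda\big[k(x+i\zeta/\sqrt\lambda)-k(x)-ik'(x)\zeta/\sqrt\lambda\,\big]\Big)\,d\zeta .$$
By (P1) and Cauchy's estimates, $k''(x)\leq C$, and the exponent equals $-\frac12k''(x)(\zeta,\zeta)+O(|\zeta|^3/\sqrt\lambda)$ for $|\zeta|\leq\alpha\sqrt\lambda/2$. By (P2), the integrand is dominated by $(1+|\zeta|^2/\lambda_1)^{-\alpha\lambda_1}$. So, as $\lambda\to\infty$, the integral differs by $o(1)$ from a Gaussian integral which is bounded below. All these bounds depend only on $\alpha$, $M$ and $n$.
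\end{proof}

\section{Characterization of the Wishart family by a lattice}\label{Sec3}

\subsection{Symmetric cones and lattices}\label{Sec31}

Our reference for Jordan algebras is \cite{FK94}. Let $V$ be a simple Euclidean Jordan algebra of rank $r\geq2$, with Peirce constant $d$, unit $e$, determinant $\Delta$ and symmetric cone $\Omega$. We identify $V^\ast$ with $V$ through $\scalar{x,y}=\tr(xy)$, and write $\ell(x)y=xy$. The only case with $\dim V<4$ is $V=\Sym(2,\R)$.

By Gindikin's theorem, there is a non-degenerate positive measure $\mathcal{R}_p$ with $L_{\mathcal{R}_p}(-x)=\Delta(x)^{-p}$ on $\Omega$ exactly when
$$p\in\left\{\tfrac d2,d,\ldots,\tfrac{(r-1)d}2\right\}\cup\left(\tfrac{(r-1)d}2,\infty\right).$$
The NEFs $F(\mathcal{R}_p)$ are the \emph{Wishart families}.

Let $G_1$ be the identity component of the group of linear maps preserving $\Omega$ and $\Delta$. It is a non-compact simple Lie group with finite center, stable under taking adjoints and transitive on $\Omega\cap\{\Delta=1\}$. Its Lie algebra $\mathfrak{g}_1$ is spanned by the derivations of $V$ and the maps $\ell(x)$ with $\tr x=0$. A \emph{lattice} is a discrete subgroup $\Gamma\subset G_1$ such that $\X=\Gamma\backslash G_1$ has finite invariant volume. We normalize this volume to be $1$, and we do not assume that $\X$ is compact.

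The group $G_1$ acts on $L^2(\X)$ by right translations. An element $W\in\mathfrak{g}_1$ acts by $W\phi(g)=\frac{d}{ds}\phi(g\exp sW)|_{s=0}$, which is skew-symmetric on smooth vectors. We write $(\cdot|\cdot)$ for the inner product of $L^2(\X)$, linear in the first variable. We will use two classical results.

\begin{theorem}\label{ergodic}
\begin{itemize}
\item[(i)] {\rm (\cite{HM79}, \cite[Chapter 2]{Zi84})} In a unitary representation of $G_1$, a vector fixed by a subgroup with non-compact closure is fixed by $G_1$. A lattice acts ergodically on the quotient of $G_1$ by any closed non-compact subgroup.
\item[(ii)] {\rm (\cite{Be98,Co79,CHH88})} Let $L^2_0(\X)$ be the space of functions with mean zero. Some tensor power of $L^2_0(\X)$ is weakly contained in the regular representation of $G_1$.
\end{itemize}
\end{theorem}

Fix a primitive idempotent $c$ and an orthonormal basis $u_1,\ldots,u_\delta$ of the Peirce space $V(c,\frac12)$, where $\delta=d(r-1)$. Put
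$$\varepsilon=2c-e,\quad X_j=\ell(u_j),\quad Y_j=[\ell(\varepsilon),X_j],\quad \nu=\frac4{dr},\quad Z=\nu\sum_j[Y_j,X_j].$$
The operators $X_j,Y_j,Z$ belong to $\mathfrak{g}_1$. We will approach the boundary of the tube $\Omega+iV$ along the curve
$$z_t=(\cos t)\,e+i(\sin t)\,\varepsilon=e^{it}c+e^{-it}(e-c),\qquad 0\leq t<\pi/2 .$$
Note that $|\Delta(z_t)|=1$. A dot will denote the derivative in $t$.

\begin{lemma}\label{algebra}
We have $Y_je=0$, $Y_jz_t=-i(\tan t)X_jz_t$ and $\dot z_t\in iZz_t+\mathbb{C}z_t$.
\end{lemma}
\begin{proof}
Since $\varepsilon u_j=0$ and $\varepsilon^2=e$, we get $X_jz_t=(\cos t)u_j$, $Y_je=0$ and $Y_j\varepsilon=-u_j$. This proves the first two claims.

The operator $Y_j$ is a derivation, so $[Y_j,X_j]=\ell(Y_ju_j)=\ell(\varepsilon u_j^2)$. The element $\sum_ju_j^2$ lies in $V(c,1)\oplus V(c,0)$, and its inner product with an element $w$ of this space is the trace of $\ell(w)$ on $V(c,\frac12)$. This trace equals $\delta/2$ for $w=c$, and $d/2$ for every primitive idempotent $w\in V(c,0)$. Hence
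$$\sum_j\varepsilon u_j^2=\frac\delta2c-\frac d2(e-c)=\frac{dr}4\varepsilon+\frac{\delta-d}4e .$$
Thus $Z\in\ell(\varepsilon)+\R\,\mathrm{Id}$. Finally, $\dot z_t=i\ell(\varepsilon)z_t$.
\end{proof}

Let $S\subset G_1$ be the group generated by the one-parameter groups $\exp(sX_j)$. The next lemma is the only place where the dimension matters. Its proof follows the spectral transfer principle of \cite{Ne98}.

\begin{lemma}\label{gap}
Let $\dim V\geq4$. There is $\kappa>0$ such that every smooth vector $\phi\in L^2(\X)$ satisfies
$$\sum_j\|X_j\phi\|^2\geq\kappa\,\Big\|\phi-\int_\X\phi\Big\|^2 .$$
\end{lemma}
\begin{proof}
We first check that the $X_j$ do not all commute. Complete $c=c_1$ to a Jordan frame, with Peirce spaces $V_{kl}$. If $d\geq2$, take orthonormal $u,v\in V_{12}$. Then $uv=0$ and $[\ell(u),\ell(v)]v=u/2$. If $r\geq3$, take unit vectors $u\in V_{12}$ and $v\in V_{13}$. Then $[\ell(u),\ell(v)]c_2=-uv/2$, and $|uv|^2=1/8$ by \cite[Lemma IV.2.2]{FK94}.

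The Lie algebra of $S$ is stable under taking adjoints, hence reductive. If its semisimple part were compact, all its symmetric elements would be central. So $S$ contains a non-compact semisimple subgroup, and therefore a non-abelian free group $S_0$ which is discrete in $G_1$.

Suppose that $\kappa$ does not exist. Then there are unit vectors $\phi_k\in L_0^2(\X)$ with $X_j\phi_k\to0$ for all $j$. They are asymptotically fixed by each element of $S$, and so are their tensor powers. By Theorem \ref{ergodic}(ii), the trivial representation of $S_0$ is weakly contained in its regular representation. This is impossible, because $S_0$ is not amenable.
\end{proof}

\subsection{Characterization of the Wishart family on symmetric cones}\label{Sec32}

We can now state the main result.

\begin{theorem}\label{main}
Let $\dim V\geq4$ and let $\Gamma$ be a lattice in $G_1$. For a NEF $F$ on $V$ which is invariant under $\Gamma$ and the dilations, the following are equivalent:
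\begin{itemize}
\item[(a)] $F$ is zero-free;
\item[(b)] there is no integer $m\geq1$ with $\Lambda(F)\subset\frac1m\mathbb{N}$;
\item[(c)] $F$ is a Wishart family, or the image of one by $x\mapsto-x$.
\end{itemize}
\end{theorem}

In particular, a single irrational number in $\Lambda(F)$ forces (c). The theorem rests on the following result of Liouville type.

\begin{proposition}\label{liouville}
Let $\dim V\geq4$ and let $\Gamma$ be a lattice in $G_1$. Let $\Psi$ be holomorphic and without zeros on $\Omega+iV$ and positive on $\Omega$. Assume that $\Psi$ satisfies \eqref{ridge} and that, for some $D\in\R$ and some character $\chi\colon\Gamma\to\R_{>0}$,
$$\Psi(sz)=s^{-D}\Psi(z),\qquad\Psi(\gamma z)=\chi(\gamma)\Psi(z),\qquad s>0,\ \gamma\in\Gamma .$$
Then $\Psi$ is a constant multiple of $\Delta^{-D/r}$.
\end{proposition}

\begin{proof}
Put $h=\log\Psi+\frac Dr\log\Delta$, with the branches which are real on $\Omega$. Then $h(sz)=h(z)$ and $h(\gamma z)=h(z)+\log\chi(\gamma)$. For $g\in G_1$ define
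$$h_0(g)=h(ge),\qquad b_z(g)=h(gz)-h(ge),\qquad \beta_W=Wh_0\quad(W\in\mathfrak{g}_1).$$
The functions $b_z$ and $\beta_W$ are defined on $\X$, whatever $\chi$ is. We abbreviate $b_t=b_{z_t}$ and $\beta_j=\beta_{X_j}$. The proof has four steps:
\begin{itemize}
\item[(i)] The functions $e^{\eta b_t}$ satisfy an energy identity.
\item[(ii)] $\sup_t\|b_t\|<\infty$.
\item[(iii)] $\chi=1$ and $h_0\in L^2(\X)$.
\item[(iv)] $h_0$ is constant.
\end{itemize}

\emph{First step.} By \eqref{ridge} we have $D\geq0$ and
\begin{align}\label{upper}
\re b_z(g)\leq-D\log s+\frac Dr\log|\Delta(z)|\qquad\mbox{if } s>0 \mbox{ and } \re z-se\in\overline\Omega .
\end{align}
Thus the holomorphic functions $z\mapsto b_z(g)$, $g\in G_1$, vanish at $e$, and their real parts are locally uniformly bounded above. By the Borel--Carath\'eodory inequality they are locally uniformly bounded, and so are their derivatives. It follows that $b_z$ and $\beta_W$ are bounded on $\X$, together with their derivatives of all orders along $\mathfrak{g}_1$, locally uniformly in $z$. This justifies the differentiations and integrations by parts below.

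Let $A_t(g)=h(gz_t)$, so that $A_t=h_0+b_t$. By Lemma \ref{algebra} and the homogeneity of $h$,
\begin{align}\label{CR}
Y_jA_t=-i(\tan t)X_jA_t,\qquad\dot A_t=iZA_t,\qquad Y_jh_0=0 .
\end{align}
For $\eta\geq0$ put $\tilde X_j=X_j+\eta\beta_j$. The last equation in \eqref{CR} gives $\beta_Z=\nu\sum_jY_j\beta_j$. Hence $\int_\X\beta_Z=0$ and $Z+\eta\beta_Z=\nu\sum_j[Y_j,\tilde X_j]$. By \eqref{CR}, the function $\Phi=e^{\eta b_t}$ solves the system
\begin{align}\label{system}
Y_j\Phi=-i(\tan t)\tilde X_j\Phi,\qquad\dot\Phi=i(Z+\eta\beta_Z)\Phi=i\nu\sum_j[Y_j,\tilde X_j]\Phi .
\end{align}

For any $C^1$ curve $\Phi$ of smooth vectors which solves \eqref{system}, write
$$n=\|\Phi\|^2,\qquad m=\int_\X\Phi,\qquad v=n-|m|^2=\|\Phi-m\|^2 .$$
The adjoint of $\tilde X_j$ is $-X_j+\eta\beta_j$. Therefore
\begin{align*}
(\dot\Phi|\Phi)&=i\nu\sum_j\Big[-(\tilde X_j\Phi|Y_j\Phi)+\big(Y_j\Phi\,\big|\,(X_j-\eta\beta_j)\Phi\big)\Big]\\
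&=2\nu\tan t\sum_j(\tilde X_j\Phi|X_j\Phi),
\end{align*}
where we used the first equation of \eqref{system} in both terms. We have $2\re(\tilde X_j\Phi|X_j\Phi)\geq\|X_j\Phi\|^2-\eta^2\|\beta_j\Phi\|^2$. With $B=\sum_j\|\beta_j\|_\infty^2$, Lemma \ref{gap} now gives
\begin{align}\label{energy}
\dot n\geq2\nu\tan t\,(\kappa v-B\eta^2n).
\end{align}
Moreover, $\dot m=i\eta\int_\X\beta_Z(\Phi-m)$, so that
\begin{align}\label{mean}
|\dot m|\leq\eta\|\beta_Z\|_\infty\sqrt v .
\end{align}

\emph{Second step.} Take $\Phi=e^{\eta b_t}$, where $\eta>0$ is so small that
$$\eta D\leq\tfrac12,\qquad2\eta D<\nu\kappa,\qquad B\eta^2\leq\tfrac\kappa2,\qquad3\eta\|\beta_Z\|_\infty\leq1 .$$
The constants $C$ below depend neither on $t$ nor on $\eta$. By \eqref{upper} with $s=\cos t$,
\begin{align}\label{slow}
n(t)\leq(\cos t)^{-2\eta D}.
\end{align}
In particular $\sigma:=\int_0^{\pi/2}\sqrt{v}\,dt\leq3$. Since $m(0)=1$, \eqref{mean} gives
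$$|m-1|\leq\tau:=\eta\|\beta_Z\|_\infty\sigma\leq1 .$$
Put $R=(1+\tau)^2/(1-B\eta^2/\kappa)$. Then \eqref{energy} implies
$$\dot n\geq2\nu(\kappa-B\eta^2)(\tan t)(n-R).$$
If $n>R$ at some time, then from that time on $n-R$ is at least a positive multiple of $(\cos t)^{-\nu\kappa}$. This contradicts \eqref{slow}. Hence $n\leq R$, and
$$v\leq R-(1-\tau)^2\leq C(\eta\sigma+\eta^2).$$
Integrating $\sqrt v$ gives $\sigma^2\leq C(\eta\sigma+\eta^2)$, and so $\sigma\leq C\eta$. Thus $v\leq C\eta^2$ and $|m-1|\leq C\eta^2$, which yields $\|e^{\eta b_t}-1\|\leq C\eta$. We fix $t$, divide by $\eta$ and let $\eta\to0$. Since $b_t$ is bounded, we obtain $\|b_t\|\leq C$.

\emph{Third step.} Choose $t_k\to\pi/2$ such that $b_{t_k}$ converges weakly in $L^2(\X)$ to some $b_\ast$. For $\phi\in C_c^\infty(\X)$, \eqref{CR} and the second step give
$$(X_jb_t+\beta_j|\phi)=-i(\cot t)\,(b_t|Y_j\phi)\longrightarrow0\qquad\mbox{as } t\to\pi/2 .$$
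So the function $U=h_0+\re b_\ast$ on $G_1$ is annihilated by every $X_j$ in the sense of distributions. It is therefore invariant under right translations by $S$, and it satisfies $U(\gamma g)=U(g)+\log\chi(\gamma)$.

For $s\in\R$, the function $e^{isU}$ is an $S$-fixed unit vector in the unitary representation of $G_1$ induced from the character $\chi^{is}$ of $\Gamma$. By Theorem \ref{ergodic}(i) it is constant almost everywhere. Taking $s=1$ and $s=\sqrt2$, we see that $U$ is constant almost everywhere. Hence $\chi=1$ and $h_0=U-\re b_\ast\in L^2(\X)$.

\emph{Fourth step.} Now $A_t=h_0+b_t$ is a curve of smooth vectors which is bounded in $L^2(\X)$. By \eqref{CR} it solves \eqref{system} with $\eta=0$. For this solution $m$ is constant by \eqref{mean}, and \eqref{energy} reads $\dot v\geq2\nu\kappa(\tan t)v$. Thus $v(t)\geq v(0)(\cos t)^{-2\nu\kappa}$, which forces $v(0)=0$. This means that $A_0=h_0$ is constant. Then $h$ is constant on $\Omega$, and hence on the tube.
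\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Gindikin's theorem shows that (c) implies (b), and Lemma \ref{zeros} shows that (b) implies (a). Assume (a). By Theorem \ref{casalis}, $F=F(\mu_0)$ with $\mu_0$ invariant under $\Gamma$ and the dilations.

We first locate the support of $\mu_0$. Let $K$ be the closed convex cone which it generates. This cone is $\Gamma$-invariant, has non-empty interior and lies in a half-space. Suppose that the interior of $K$ contains an invertible element with eigenvalues of both signs. The orbit $\mathcal{O}$ of this element under $\R_{>0}G_1$ is open and contains a point $\sum_k\pm c_k$, where $(c_k)$ is a Jordan frame. The stabilizer of this point in $G_1$ is not compact: it contains $\exp\ell(u)$ for all $u\in V_{kl}$, when $c_k$ and $c_l$ have opposite signs. By Theorem \ref{ergodic}(i), $K$ contains almost every point of $\mathcal{O}$, and so $K\supset\overline{\mathcal{O}}$. But $\overline{\mathcal{O}}$ contains $c$ and $-c$ for every primitive idempotent $c$. This gives $K=V$, a contradiction.

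Invertible elements are dense, so the interior of $K$ lies in $\Omega\cup(-\Omega)$. It is connected, so after a change of sign we may assume $K\subset\overline\Omega$. The function $\Psi(z)=L_{\mu_0}(-z)$ now satisfies the assumptions of Proposition \ref{liouville} for the lattice $\{\gamma^\ast\colon\gamma\in\Gamma\}$. Therefore $\mu_0$ is a constant multiple of $\mathcal{R}_{D/r}$.
\end{proof}

\subsection{Characterization of the Riesz family on homogeneous cones}\label{Sec33}

We use the matrix realization described in \cite[Section 3.1]{IK19}. There $\Z_\V\subset\Sym(N,\R)$ is a space of $r\times r$ block matrices with scalar diagonal blocks, and $\Omega_\V$ is the cone of its positive definite elements. The group $H_\V$ of lower triangular matrices with the same pattern and positive diagonal acts simply transitively on $\Omega_\V$ by $\rho(T)x=TxT^\top$. Every homogeneous cone is isomorphic to some $\Omega_\V$.

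We identify $\Z_\V$ with its dual through the matrix trace, and denote by $\rho^\ast(T)$ the adjoint of $\rho(T)$. Then $\Omega_\V^\ast=\rho^\ast(H_\V)I_N$. A measure $\mu_0$ is a constant multiple of a \emph{Riesz measure} exactly when $T\mapsto L_{\mu_0}(-\rho^\ast(T)I_N)$ is a constant multiple of a character of $H_\V$; see \cite{Gi75,Is00}.

Divide $\{1,\ldots,r\}$ into consecutive intervals $J_1,\ldots,J_s$. Let $\Z_k$ be the space of elements of $\Z_\V$ which vanish outside $J_k\times J_k$. We call the partition \emph{admissible} if, for every $k$,
\begin{itemize}
\item[(A1)] $xy+yx\in\Z_\V$ for all $x\in\Z_k$ and $y\in\Z_\V$;
\item[(A2)] the Jordan algebra $\Z_k$, with product $\frac12(xy+yx)$, is simple.
\end{itemize}
The maps $y\mapsto e^xye^x$, $x\in\Z_k$, then generate a group of automorphisms of $\Omega_\V$ which is stable under taking adjoints. It preserves $\Z_k$ and fixes every other $\Z_l$ pointwise. Let $\Gamma_k$ be a subgroup of this group whose restriction to $\Z_k$ is a lattice in the group $G_1$ of $\Z_k$. If $\dim\Z_k=1$, let $\Gamma_k$ be trivial. Finally, let $H'\subset H_\V$ consist of the matrices whose $J_k\times J_k$ parts are all scalar.

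\begin{theorem}\label{hom}
Consider an admissible partition with $\dim\Z_k\neq3$ for all $k$. Let $F$ be a zero-free NEF carried by $\overline{\Omega_\V}$ and invariant under $\rho(H'),\Gamma_1,\ldots,\Gamma_s$. Then $F$ is generated by a Riesz measure.
\end{theorem}
\begin{proof}
Let $\mu_0$ be given by Theorem \ref{casalis}, and put $\Psi(z)=L_{\mu_0}(-z)$. Let $\Omega_k$ and $\Delta_k$ be the cone and the determinant of $\Z_k$. Then $\Omega_1+\dots+\Omega_s\subset\Omega_\V^\ast$. The diagonal matrices in $H'$ dilate the spaces $\Z_k$ separately, so $\Psi(x_1+\dots+x_s)$ is homogeneous in each $x_k\in\Omega_k$. We apply Proposition \ref{liouville} to each variable with $\dim\Z_k>1$, keeping the others fixed. This gives
\begin{align}\label{product}
\Psi(x_1+\dots+x_s)=\Psi(I_N)\prod_k\Delta_k(x_k)^{-p_k}
\end{align}
for some real $p_k$.

Write $T\in H_\V$ as $T=T_1T_2$, where $T_1$ is block diagonal for the partition and the $J_k\times J_k$ parts of $T_2$ are identity matrices. The map $T\mapsto T_1$ is a homomorphism. The matrices $T_2$ form the commutator subgroup of $H'$, so the multiplier of $\mu_0$ is trivial on them. Hence $\Psi(\rho^\ast(T)I_N)=\Psi(\rho^\ast(T_1)I_N)$. The map $\rho^\ast(T_1)$ preserves each self-dual cone $\Omega_k$ and multiplies $\Delta_k$ by a character of $T_1$. By \eqref{product}, $T\mapsto\Psi(\rho^\ast(T)I_N)/\Psi(I_N)$ is a character of $H_\V$.
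\end{proof}

\begin{example}
The partition into singletons is always admissible. Then $H'=H_\V$, and we are in the transitive setting of \cite{IK19}. For a non-transitive example, consider the positive definite matrices
$$\begin{pmatrix}x_{11}&0&x_{31}^\top\\0&x_{22}&x_{32}^\top\\x_{31}&x_{32}&x_{33}\end{pmatrix},\qquad x_{kk}\in\Sym(N_k,\R),\quad N_k\geq3 .$$
They form a non-symmetric homogeneous cone, and the three diagonal blocks give an admissible partition. In Theorem \ref{hom} one may take $\Gamma_k=SL(N_k,\mathbb{Z})$.
\end{example}

\subsection{Cones of dimension three}\label{Sec34}

For $V=\Sym(2,\R)$ the group $S$ is one dimensional, and the conclusion of Theorem \ref{main} fails.

\begin{theorem}\label{lorentz}
Let $V=\Sym(2,\R)$ and let $\Gamma$ be any discrete subgroup of $G_1$. There is an infinite dimensional space $\mathcal{H}$ of real functions on $\Omega$, homogeneous of degree $0$, with the following property. If $h\in\mathcal{H}$ and $p$ is large enough, then
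$$L_\mu(-x)=\Delta(x)^{-p}e^{h(x)},\qquad x\in\Omega,$$
for a measure $\mu\in\mathcal{M}(V)$ invariant under $\Gamma$ and the dilations, and $\Lambda(F(\mu))\supset[1,\infty)$. The family $F(\mu)$ is a Wishart family only if $h$ is constant.
\end{theorem}
\begin{proof}
The surface $\Omega\cap\{\Delta=1\}$ is the hyperbolic plane, and the distances between distinct points of the orbit $\Gamma e$ are bounded below. For $z\in\Omega+iV$ and integers $m\geq2$, put
$$\omega(z,y)=\frac{\scalar{z,y}}{2\Delta(z)^{1/2}},\qquad h_m(z)=\sum_{y\in\Gamma e}\big(1+\omega(z,y)\big)^{-m}.$$
We claim that
\begin{align}\label{log}
\big|h_m\big(g(e+i\xi)\big)\big|\leq C\big(1+\log|\Delta(e+i\xi)|\big),\qquad g\in\R_{>0}G_1,\ \xi\in V .
\end{align}

We may assume $\xi=\operatorname{diag}(s_1,s_2)$. Put $t=\frac12(\arctan s_1-\arctan s_2)$. Then $1/\cos t\leq|\Delta(e+i\xi)|$, and $z=g(e+i\xi)$ satisfies $z/\Delta(z)^{1/2}=g_1\operatorname{diag}(e^{it},e^{-it})$ for some $g_1\in G_1$. Write
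$$g_1^\ast y=\begin{pmatrix}y_0+y_1&y_2\\y_2&y_0-y_1\end{pmatrix},\qquad y_1=\sinh a,\quad y_0=\cosh a\cosh b,\quad y_2=\cosh a\sinh b .$$
Then $\omega(z,y)=y_0\cos t+iy_1\sin t$. Since $y_0\geq|y_1|$, we get
$$|1+\omega|^2\geq1+y_0^2\cos^2t+y_1^2\sin^2t\geq\tfrac12\cosh^2a\,\big(1+\cos^2t\cosh^2b\big).$$
The right hand side varies by a bounded factor on hyperbolic discs of a fixed radius. The points $g_1^\ast y$ are uniformly separated, and the area element is $\cosh a\,da\,db$. Hence
$$\sum_{y\in\Gamma e}|1+\omega(z,y)|^{-m}\leq C\iint_{\R^2}\frac{da\,db}{\cosh a\,(1+\cos^2t\cosh^2b)}\leq C\Big(1+\log\frac1{\cos t}\Big),$$
which proves \eqref{log}. The series converges locally uniformly. So $h_m$ is holomorphic, real on $\Omega$ and invariant under $\gamma^\ast$ for $\gamma\in\Gamma$.

Let $\mathcal{H}$ be the real span of the $h_m$. On $\Omega$ we have $\omega\geq1$, with equality only when $x$ is proportional to $y^{-1}$. Thus, as $m\to\infty$, $2^mh_m$ tends pointwise to the indicator function of a discrete union of rays. This limit is discontinuous, so $\dim\mathcal{H}=\infty$.

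Fix $h\in\mathcal{H}$. For $x=ge$ put $|w|_x=|g^{-1}w|$. By \eqref{log}, the functions $h\circ g$ are uniformly bounded on a complex neighbourhood of $e$. They are real on $\Omega$, so $\re h(g(e+i\xi))-h(ge)=O(|\xi|^2)$ near $\xi=0$, uniformly in $g$. We also have $|\Delta(e+i\xi)|^2\geq1+|\xi|^2$. Together with \eqref{log}, this gives
$$\re h\big(g(e+i\xi)\big)-h(ge)\leq C_h\log|\Delta(e+i\xi)|\qquad\mbox{for all } g \mbox{ and } \xi .$$
Therefore, for $p\geq\max(1,2C_h)$, the function $\Psi=\Delta^{-1}e^{h/p}$ satisfies (P1) and (P2) with constants independent of $p$. If also $p\geq\lambda_0$, Lemma \ref{powers} shows that $\Psi^{\lambda p}$ is the Laplace transform of a positive density for every $\lambda\geq1$. The remaining assertions follow from the uniqueness of Laplace transforms.
\end{proof}

A regular open convex cone $\Omega\subset\R^3$ is \emph{divided} by a discrete group $\Gamma\subset SL(3,\R)$ if $\Gamma$ preserves $\Omega$ and $\Omega/\R_{>0}\Gamma$ is compact. Suppose that $\Omega$ is not homogeneous. Then a subgroup of finite index in $\Gamma$ is the image of a non-Fuchsian Hitchin representation of a closed surface group \cite{Be08,CG93}. By \cite[Theorems A and B]{Sa14}, $\#\{\gamma\in\Gamma\colon\|\gamma\|\leq R\}=O(R^{s_0})$, where $s_0$ is the exponent of growth of the number of conjugacy classes counted by spectral radius. Potrie and Sambarino \cite[Corollary 1.4]{PS17} proved that $s_0<1$. Hence
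\begin{align}\label{entropy}
\sum_{\gamma\in\Gamma}\|\gamma\|^{-s}<\infty\qquad\mbox{for some } s\in(0,1).
\end{align}

\begin{theorem}\label{divisible}
Let $\Omega\subset\R^3$ be a non-homogeneous cone divided by $\Gamma$. Let $f$ be any positive continuous $\Gamma$-invariant function on $\Omega$, homogeneous of degree $-2$. Then the measure $f(y)\,dy$ on $\Omega$ generates a zero-free NEF which is invariant under $\Gamma$ and the dilations, and whose J\o rgensen set contains a half-line.
\end{theorem}

A canonical choice is $f=\varphi_\Omega^{2/3}$, where $\varphi_\Omega(y)=\int_{\Omega^\ast}e^{-\scalar{x,y}}dx$ is the characteristic function of the cone \cite{Vi63}. Functions $f$ which are not proportional give different families.

\begin{proof}
Fix $x_0\in\Omega^\ast$ and a compact set $K\subset\Omega$ with $\R_{>0}\Gamma K=\Omega$. There is $\epsilon>0$ such that $y\pm\epsilon w\in\Omega$ for $y\in K$ and $|w|\leq1$. On $\Omega$ the norm is at most $C\scalar{x_0,\cdot}$. Applying this to $\gamma(y\pm\epsilon w)$, we find $\|\gamma\|\leq C\scalar{x_0,\gamma y}$ for $y\in K$ and $\gamma\in\Gamma$. Take $s$ from \eqref{entropy} and put $q=(3-s)/2>1$. Then
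$$\int_\Omega e^{-\scalar{x_0,y}}f(y)^q\,dy\leq\sum_{\gamma\in\Gamma}\int_{\R_{>0}K}e^{-\scalar{x_0,\gamma y}}f(y)^q\,dy\leq C\sum_{\gamma\in\Gamma}\|\gamma\|^{-(3-2q)}<\infty .$$
So $f\in L^q(\Sigma)$, where $\Sigma$ is the bounded section $\Omega\cap\{\scalar{x_0,\cdot}=1\}$. We integrate along rays. With a suitably normalized area $d\sigma$ on $\Sigma$,
$$\Psi(z):=\int_\Omega e^{-\scalar{z,y}}f(y)\,dy=\int_\Sigma\frac{f(y)}{\scalar{z,y}}\,d\sigma(y),\qquad z\in\Omega^\ast+i\R^3 .$$
Thus $\re\Psi>0$. Since $\Psi$ is homogeneous of degree $-1$, the family is zero-free. Its invariance is clear.

The map $y\mapsto-\nabla\log\varphi_\Omega(y)$ is an equivariant diffeomorphism of $\Omega$ onto $\Omega^\ast$ \cite{Vi63}. So the adjoints of $\R_{>0}\Gamma$ act cocompactly on $\Omega^\ast$. It is therefore enough to check (P1) and (P2) for $x$ in a compact set, with a fixed norm. Condition (P1) is then immediate. With $1/q+1/q'=1$, H\"older's inequality gives
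$$|\Psi(x+i\xi)|\leq C\Big(\int_\Sigma\big(1+|\scalar{\xi,y}|\big)^{-q'}d\sigma(y)\Big)^{1/q'}\leq C|\xi|^{-1/q'} .$$
This is (P2) for large $\xi$. For small $\xi$, (P2) holds because the covariance matrices of the family are positive definite. In the remaining compact range we have $|\Psi(x+i\xi)|<\Psi(x)$, since the measure is absolutely continuous, and it suffices to decrease $\alpha$. Lemma \ref{powers} completes the proof.
\end{proof}

\subsection{Comments}
\begin{enumerate}
\item Invariance alone does not imply (c) in Theorem \ref{main}. Let $p>(r-1)d/2$, and let $\phi$ be a non-constant, bounded, positive continuous function on $\Omega/\R_{>0}\Gamma$. Then $\phi\,\mathcal{R}_p$ generates an invariant NEF which is not a Wishart family. Our theorem says that, for $\dim V\geq4$, some member of this NEF has a characteristic function with a zero, however close $\phi$ is to $1$.
\item The dilations cannot be omitted. The function $\exp\big(\sum_{y\in\Gamma e}e^{-\scalar{x,y}}\big)$ is the Laplace transform of a $\Gamma$-invariant infinitely divisible measure.
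\item The tube $\Omega+iV$, taken modulo complex scalars, is the crown domain studied in \cite{KS04,KO08}. The growth forced by \eqref{energy} corresponds to the power singularities of spherical vectors found in \cite{KO08}, and \eqref{log} corresponds to the logarithmic bound of \cite{BR99}. In Proposition \ref{liouville} the function is not assumed to be an eigenfunction, and it may carry a non-unitary character.
\item We leave open the case of non-homogeneous divisible cones of dimension at least four. We do not know whether an irreducible cone of this kind can carry a zero-free NEF invariant under a dividing group and the dilations.
\end{enumerate}

\end{document}
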